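\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Circular flow numbers of highly cyclically connected regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small We show that the supremum of the circular flow numbers of the cyclically
$(2t+1)^9$-edge-connected $(2t+1)$-regular graphs is
$2+\frac{2}{t}-(2\sqrt2\,P_*+o(1))\,t^{-3/2}$ as $t\to\infty$, where $P_*\approx 0.763$ is the
Parisi constant. The value does not change if we ask for higher cyclic connectivity or admit only
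class 1 graphs. Thus Steffen's bound $2+\frac2t$, which fails in general, holds for these graphs
with a margin that we determine asymptotically. The main step converts any local algorithm for
maximum cuts into a nowhere-zero flow. It needs no expansion and no bound on the order of the graph.}
\end{abstract}

\section{Introduction}

All graphs are finite, and parallel edges are allowed. For $X\subseteq V(G)$ let $\partial(X)$ be the
set of edges between $X$ and $V(G)-X$. A $d$-regular graph is class 1 if its edge set is the union of
$d$ perfect matchings, and it is class 2 otherwise. It is a $d$-graph if $|\partial(X)|\ge d$ for all
$X$ of odd cardinality. A nowhere-zero $r$-flow is an orientation together with a circulation whose
values lie in $[1,r-1]$. The circular flow number $F_c(G)$ is the least $r$ for which $G$ has such a flow.

A connected graph $G$ is cyclically $k$-edge-connected if $|\partial(X)|\ge k$ whenever both $G[X]$ and
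$G-X$ contain a circuit. To exclude small graphs without two disjoint circuits, we also require that
$|E(G)|-|V(G)|+1\ge k$.

By a theorem of Tutte \cite{Tutte}, a cubic graph is class 1 exactly when $F_c(G)\le4$. Steffen
\cite{Steffen} asked what remains of this for $(2t+1)$-regular graphs. He proved that
$F_c(G)\le 2+\frac{2}{2t-1}$ forces $G$ to be class 1. In the other direction he conjectured that
$F_c(G)\le2+\frac2t$ for all class 1 graphs and, if $t>1$, for all $(2t+1)$-graphs. This is the flow
number of $K_{2t+2}$ \cite{Steffen2001}. The second conjecture is Tutte's 3-flow conjecture when $t=2$,
and for even $t$ it is the regular case of Jaeger's circular flow conjecture \cite{Jaeger84}.

Han, Li, Wu and Zhang \cite{HLWZ} disproved Jaeger's conjecture, and Mattiolo and Steffen \cite{MS}
found counterexamples of class 1. The following upper bound is due to Naserasr, who built on
Jafari's proof \cite{Jafari1} that $(4p+2)$-edge-connected graphs have flow number less than $2+\frac1p$.

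\begin{theorem}[\cite{Naserasr}]\label{general}
If $G$ is a $(2t+1)$-graph, then $F_c(G)<2+\frac{4}{2t-1}$.
\end{theorem}

The counterexamples are assembled from large cliques and have small cyclic edge-cuts. For cubic graphs,
Jaeger and Swart \cite{JS} conjectured that such cuts are present whenever $F_c(G)>4$. So it is natural
to ask for the true bound when small cyclic cuts are excluded. For odd $d$ let
\[
\Psi(d,k)=\sup\{F_c(G): G \textrm{ is $d$-regular and cyclically $k$-edge-connected}\},
\]
and let $\Psi_1(d,k)$ be the same supremum over class 1 graphs.

The closest earlier results concern expanders and random graphs. Alon and Pra{\l}at \cite{AP} proved
Jaeger's conjecture for regular graphs of large degree with a strong spectral gap. Li and Li (see
\cite{Jafari2}) and Jafari \cite{Jafari2} showed that the flow number of a random regular graph of large
odd degree is governed by its maximum bisection. Cyclic connectivity is a much weaker assumption. A
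cyclically $k$-edge-connected graph of arbitrarily large order can have a bisection whose number of edges
is bounded in terms of $d$ and $k$. We prove that, up to the second order term, such graphs are nevertheless no
worse than random ones. Let $P_*=0.7631\ldots$ be the Parisi constant, that is, the limiting ground state
energy of the Sherrington--Kirkpatrick model.

\begin{theorem}\label{main}
Let $d=2t+1$ and $k=k(d)\ge d^9$. As $t\to\infty$, both $\Psi(d,k)$ and $\Psi_1(d,k)$ are equal to
\[
2+\frac2t-\bigl(2\sqrt2\,P_*+o(1)\bigr)\,t^{-3/2}.
\]
\end{theorem}

The bound of Theorem \ref{general} is $2+\frac2t+\Theta(t^{-2})$. Hence high cyclic connectivity
gains more than the whole gap between Theorem \ref{general} and the conjectured bound.

The constant $P_*$ enters only through known results on maximum cuts, which are stated in Section
\ref{sec:main}. Our contribution is Theorem \ref{transfer}, which turns a local algorithm for maximum cuts
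into a flow, with a loss that is bounded independently of the degree. Section \ref{sec:local} produces a
balanced valuation up to a tiny error per vertex. This error can add up over a large set with a small boundary.
Section \ref{sec:thin} finds a set of vertices that is present in all such sets and keeps away from all relevant cuts.
Section \ref{sec:exact} removes the error by changing signs near these vertices.

\section{Almost balanced valuations from local rules}\label{sec:local}

For a function $f$ on $V(G)$ we write $f(X)=\sum_{v\in X}f(v)$ and $\|f\|=\max_v|f(v)|$. A function $w$
is a balanced valuation if $|w(X)|\le|\partial(X)|$ for all $X\subseteq V(G)$. For graphs of odd degree,
Jaeger's theorem reads as follows.

\begin{theorem}[\cite{Jaeger76}]\label{jaeger}
Let $d$ be odd and $r>2$. A $d$-regular graph has a nowhere-zero $r$-flow if and only if it has a balanced
valuation all of whose values are odd multiples of $\frac{r}{r-2}$.
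\end{theorem}

A signing is a map $\sigma:V(G)\to\{-1,1\}$. It is $s$-balanced if $s\sigma$ is a balanced valuation. If $s>1$,
then an $s$-balanced signing gives $F_c(G)\le2+\frac{2}{s-1}$.

Throughout, $G$ is $d$-regular. We denote by $B(v,j)$ and $S(v,j)$ the sets of vertices at distance at
most $j$ and exactly $j$ from $v$. Note that $|B(v,j)|\le2d^j$. Let $Af(v)$ be the sum of $f$ over the
neighbors of $v$, and let $M=A/d$. For an antisymmetric function $x(u,v)$ on the edges let
$\dv x(v)=\sum_u x(v,u)$. We use Hoeffding's and McDiarmid's inequalities and the Lov\'asz Local Lemma in
their standard forms, see \cite{AS}.

Give the vertices independent labels, uniform in $[0,1]$. A \emph{local rule} of radius $q$ is a bounded
measurable function of the labeled ball of radius $q$ in the $d$-regular tree, which is invariant under the
automorphisms of that ball. On a graph of girth greater than $2q+1$, it defines a random function $f$ on the
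vertices. The distribution of $f(v)$ does not depend on $v$, and we write $\E f$ and $\Var f$ for its mean
and variance. Backhausz, Szegedy and Vir\'ag \cite{BSV} proved that the values at two vertices at distance 2 have
correlation at most $\frac{3}{d-1}$ in absolute value. Therefore
\begin{equation}\label{var}
\Var (Af)\le 4d\Var f .
\end{equation}

A \emph{signing rule} is a local rule $\sigma$ with values $\pm1$ and $\E\sigma=0$. Its \emph{value} $b$ is the
expected number of neighbors of a vertex that have the opposite sign. With $h=A\sigma$ we have
$b=\frac12(d-\E(\sigma h))$. By (\ref{var}),
\begin{equation}\label{hb}
\E h^2\le4d \quad\textrm{and}\quad |b-\tfrac d2|\le\sqrt d .
\end{equation}

\begin{lemma}\label{labels}
Let $d$ be large and let $G$ have girth at least $d^8$. Let $f_1,\dots,f_4$ be local rules of radii
$q_1,\dots,q_4\le d$ with $|f_i|\le d^2$. Then there is a labeling of $G$ such that
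\[
|M^jf_i(v)-\E f_i|\le d^{-j/8}\quad\textrm{for all $i$, all $v$, and all $j$ with } 8q_i+32\le j\le d^7 .
\]
\end{lemma}
{\bf Proof.} Fix $i,v,j$ and put $q=q_i$. Then $M^jf_i(v)=\sum_w p_wf_i(w)$, where $p_w$ is the
probability that a random walk from $v$ is at $w$ after $j$ steps. The sum $\sum_wp_w^2$ is the probability
of return after $2j$ steps on the $d$-regular tree. The spectral radius of this walk is $2\sqrt{d-1}/d$, so
$\sum_wp_w^2\le(4/d)^j$.

Changing the label of $z$ changes $M^jf_i(v)$ by at most $c_z=2d^2\sum_{w\in B(z,q)}p_w$. By the
Cauchy--Schwarz inequality, $\sum_zc_z^2\le16\,d^{2q+4}(4/d)^j$. Since $2q+4\le j/4$, McDiarmid's inequality
shows that the required bound fails with probability at most
\[
2\exp\bigl(-d^{j/2}/(8\cdot4^j)\bigr)\le2\exp(-d^{j/4})\le2\exp(-d^8).
\]
This event depends only on the labels in $B(v,2d^7)$. It shares labels with at most $\exp(O(d^7\log d))$ of
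the other events, and the Local Lemma applies. \hfill $\square$

\medskip
In the next proof a flow is built by repeated averaging, an idea that is also used in \cite{MU}.

\begin{proposition}\label{almost}
For every integer $q\ge0$ there are $C$ and $\rho$ such that the following holds for all large $d$. Let $b$ be the value
of a signing rule of radius $q$, let $s=b-C$, and let $G$ have girth at least $d^8$. Then $G$ has a signing
$\sigma$ such that\\
1) every ball of radius $\rho$ contains vertices of both signs, and\\
2) $s|\sigma(X)|\le(1-\frac1d)|\partial(X)|+e^{-d^7}|X|$ for all $X\subseteq V(G)$.
\end{proposition}
{\bf Proof.} Let $\sigma$ be the rule and $h=A\sigma$. All implicit constants depend only on $q$. Put
\[
\rho=8q+32,\quad I=8(q+1)+32,\quad J=8(q+I+1)+32,\quad \theta=\frac{1}{2\cdot3^{J+2}I}.
\]
We first define several local rules for an arbitrary labeling, and then we choose the labeling.

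\emph{Exceptional vertices.} Let $L_0=\{v:|h(v)|>\theta d\}$, and let $L_{i+1}$ be the set of vertices with
at least $\theta d$ neighbors in $L_i$. The indicator functions satisfy
\begin{equation}\label{layers}
1_{L_i}\le\theta^{-i}M^i1_{L_0}.
\end{equation}
Let $L=L_0\cup\dots\cup L_{I-1}$. By (\ref{hb}) and (\ref{layers}), $\Pr(v\in L)=O(1/d)$. For $v\in L$ let
$\lambda(v)$ be the largest $i<I$ with $v\in L_i$, and let $\lambda(v)=-1$ for $v\notin L$. The rule $\lambda$ has
radius $q+I$.

\emph{The first flow.} For an edge $uv$ let
\[
x_0(u,v)=\frac{\sigma(u)-\sigma(v)}2+\frac{1+\sigma(u)\sigma(v)}2\cdot\frac{h(u)-h(v)}d .
\]
Define an antisymmetric function $x$ by $x(u,v)=x_0(u,v)$ if $u,v\notin L$, by $x(u,v)=\frac12\sigma(u)$ if
$\lambda(u)>\lambda(v)$, and by $x(u,v)=0$ if $\lambda(u)=\lambda(v)\ge0$. Call an edge \emph{full} if its ends are
outside $L$ and have different signs, and \emph{light} otherwise. Then $|x|=1$ on full edges and $|x|\le\frac12$ on light
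edges. The number $d'(v)$ of light edges at $v$ is at least $\frac12(1-\theta)d\ge d/3$.

Let $g=b\sigma-\dv x$. This rule has radius $q+I+1$, and $|g|\le2d$. Summing $x_0$ over the edges at a vertex gives
$\dv x_0=\frac d2\sigma+\frac1{2d}(\sigma h^2-Ah-\sigma A(\sigma h))$. Hence
\[
b\sigma-\dv x_0=\frac1{2d}\Bigl(\sigma\cdot\bigl(A(\sigma h)-d\,\E(\sigma h)\bigr)+Ah-\sigma h^2\Bigr).
\]
By (\ref{var}) and (\ref{hb}), each of the three terms in the bracket has expected absolute value at most $4d$.
Further, $x$ and $x_0$ differ only on edges with an end in $L$, and there by at most 3. Thus
\begin{equation}\label{Eg}
\E|g|=O(1).
\end{equation}

\emph{The second flow.} For a function $f$ on $V(G)$ let $Qf(v)=\sum f(u)/d'(u)$, where the sum is over the light
edges $uv$. Then $|Qf|\le3M|f|$. Moreover $f-Qf=\dv y_f$, where $y_f(u,v)=f(u)/d'(u)-f(v)/d'(v)$ on light edges and
$y_f=0$ on full edges. Let $y=\sum_{i<J}y_{Q^ig}$ and $a=Q^Jg$. Then
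\begin{equation}\label{decomp}
b\sigma=\dv(x+y)+a \quad\textrm{and}\quad |y|\le3^{J+1}\|g\|/d .
\end{equation}
The rule $a$ has radius $q+I+J+1$, and $|a|\le2\cdot3^Jd\le d^2$. The tree has an automorphism that exchanges the ends of a
given edge. So $x+y$ has mean zero on each edge, and $\E a=0$.

\emph{The labeling.} Apply Lemma \ref{labels} to $\sigma$, $1_{L_0}$, $|g|$ and $a$. Then $|M^\rho\sigma|<1$
everywhere, which is statement 1). Also $M^I1_{L_0}=O(1/d)$, so $L_I=\emptyset$ by (\ref{layers}).

We claim that $\|g\|\le3I\theta d$. Let $v$ be a vertex. If $\max\{\lambda(v),0\}\le j<I$, then $v\notin L_{j+1}$, and so $v$
has fewer than $\theta d$ neighbors in $L_j$. Hence at most $I\theta d$ neighbors $u$ of $v$ satisfy $u\in L$ and
$\lambda(u)\ge\lambda(v)$. On the edges to these neighbors $|x|\le\frac12$. If $v\in L$, then
$x(v,u)=\frac12\sigma(v)$ on all other edges. If $v\notin L$, then $x(v,u)$ is within $2\theta$ of
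$\frac12(\sigma(v)-\sigma(u))$ on all other edges, and $|h(v)|\le\theta d$. In both cases
$|\dv x(v)-\frac d2\sigma(v)|\le2I\theta d$. The claim follows from (\ref{hb}).

By (\ref{decomp}) and the choice of $\theta$ we get $|y|\le\frac12$. So $|x+y|\le1$ on every edge, and
\begin{equation}\label{bs}
b|\sigma(X)|\le|\partial(X)|+|a(X)|\quad\textrm{for all } X\subseteq V(G).
\end{equation}
Lemma \ref{labels} and (\ref{Eg}) give $\|a\|\le3^J\,\|M^J|g|\,\|=O(1)$. Thus $\|M^ja\|=O(1)$ for all $j$. Beyond a
constant value of $j$, and up to $j=d^7$, we have $\|M^ja\|\le d^{-j/8}$. Every function $f$ satisfies
$|f(X)-(Mf)(X)|\le\frac2d\|f\|\,|\partial(X)|$. Summing this for $f=M^ja$ over $j<d^7$ yields
\[
|a(X)|\le\frac{C_1}d|\partial(X)|+e^{-d^7}|X|
\]
with a constant $C_1$. Insert this in (\ref{bs}) and multiply by $(1-\frac1d)/(1+\frac{C_1}d)$. Since $b\le d$,
statement 2) follows with $C=C_1+1$. \hfill $\square$

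\section{A dense set of vertices that avoids the cuts}\label{sec:thin}

Call $X\subseteq V(G)$ \emph{solid} if every vertex of $G$ has at least $d/5$ neighbors on its own side of the cut
$\partial(X)$. A ball is \emph{crossed} by $X$ if it meets both $X$ and $V(G)-X$.

A sparse random set of vertices has properties 1) and 2) below for most sets $X$, but 3) may fail, and
there are too many cuts for a union bound. We discard the vertices that lie on an optimal partition, and we show that few
are lost in any region. The percolation argument used for this adapts the sampling lemma of Karger, Klein and
Tarjan \cite{KKT}.

\begin{proposition}\label{thin}
Let $\rho_1\ge1$ be an integer, let $d$ be large in terms of $\rho_1$, and let $G$ have girth at least $d^8$. Then there is a set
$T\subseteq V(G)$ such that\\
1) the balls $B(u,\rho_1)$ with $u\in T$ are pairwise disjoint,\\
2) $|T\cap X|+|\partial(X)|\ge2d\,e^{-d^7}|X|$ for all $X\subseteq V(G)$, and\\
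3) a solid set $X$ crosses at most $d^{-5}|\partial(X)|$ of these balls.
\end{proposition}
{\bf Proof.} Put
\[
R=\rho_1+7,\quad \ell=d^6,\quad D=R+\ell,\quad p=d^{-3\ell},\quad \kappa=d^{-11\ell},\quad \alpha=d^{-12\ell}.
\]
Balls of radius $D$ induce trees. Let $\Lambda$ be a maximal set of vertices at pairwise distance greater than $2R$.
\emph{Sample} each vertex of $\Lambda$ independently with probability $p$. Let $T_0$ consist of the sampled vertices that have no other
sampled vertex within distance $2D$. The balls $B(u,D)$ with $u\in T_0$ are disjoint.

For a partition $\mathcal P$ of a set of vertices, let $e(\mathcal P)$ be the number of edges between different parts. We say
that $\mathcal P$ \emph{splits} $u$ if every part misses more than $d^6$ vertices of $S(u,R)$. We use this only when the
partitioned set contains $B(u,R)$. If $\mathcal P$ splits $u$, then so does each refinement of $\mathcal P$.

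A \emph{region} is a nonempty set $X$ such that $G[X]$ is connected and $|\partial(X)|\le\alpha|X|$. Let $X$ be a region
and $m=|X|$. Then $G[X]$ has a subgraph of minimum degree at least 3, so the girth condition gives $m\ge2^{d^7}$. For
$j\le4D$, at most $2d^j\alpha m$ vertices are within distance $j$ of the outer end of an edge of $\partial(X)$. In particular, at most $2m$
vertices are within distance $4D$ of $X$. Let
\[
\Lambda_X=\{u\in\Lambda:B(u,D)\subseteq X\}\quad\textrm{and}\quad\mu=p|\Lambda_X|.
\]
At least half of the vertices of $X$ have distance greater than $D+2R$ from $V(G)-X$. Each of them is within distance
$2R$ of $\Lambda_X$. Hence
\begin{equation}\label{mu}
|\Lambda_X|\ge\frac{m}{4d^{2R}}\quad\textrm{and}\quad 4d^{-4\ell}m\le\mu\le pm .
\end{equation}
We consider two events for $X$.
\begin{itemize}
\item[$E_1$:] The number $|T_0\cap\Lambda_X|$ is less than $\mu/2$ or greater than $2\mu$.
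\item[$E_2$:] Some partition $\mathcal P$ of $X$ with $e(\mathcal P)\le3d^5\mu$ splits at least $\mu/4$ vertices of
$T_0\cap\Lambda_X$.
\end{itemize}

{\bf Claim 1.} $\Pr(E_1\cup E_2)\le e^{-3\kappa m}$.

The expectation of $|T_0\cap\Lambda_X|$ lies between $0.9\mu$ and $\mu$. This number depends on at most $2m$ of the sampling
decisions, and each of them changes it by at most $2d^{2D}$. By McDiarmid's inequality and (\ref{mu}),
\[
\Pr(E_1)\le2\exp\Bigl(-\frac{\mu^2}{25\,m\,d^{4D}}\Bigr)\le2\exp\Bigl(-\frac{m\,d^{-10\ell-8R}}{400}\Bigr)\le2e^{-4\kappa m}.
\]

For $E_2$ we use a second experiment, independent of the sample. \emph{Open} each edge of $G[X]$ with probability
$\frac12$, and \emph{select} each vertex of $\Lambda_X$ with probability $\frac12$, all independently. A component of the graph of open edges is
\emph{big} if it has at least $2^\ell$ vertices. Let $H$ be the graph on $X$ formed by the open edges and by all edges of
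the balls $B(u,R)$ with $u$ selected. Let $W$ be the set of those $u\in\Lambda_X$ for which $B(u,R)$ meets two big
components that lie in different components of $H$. Let $E^*$ be the event that $|W\cap T_0|\ge\mu/64$.

We first bound $\Pr(E^*)$ from above. Put $N=\lceil4\cdot2^{-\ell}m\rceil$. Fix the open edges and reveal the selections
one at a time. Call $u$ \emph{active} if, just before its turn, $B(u,R)$ meets two big components that have not yet been
joined. All vertices of $W$ are active. There are at most $N/4$ big components, and so at most $N/4$ active vertices are
selected. By Hoeffding's inequality, $\Pr(|W|\ge N)\le e^{-N/8}$. The set $W$ is independent of the sample. Hence
\[
\Pr(E^*)\le e^{-N/8}+\Bigl(\frac{64eNp}{\mu}\Bigr)^{\mu/64}\le2\cdot2^{-d^6\mu/128}.
\]
Here we used that $N/8\ge d^6\mu$ and that $Np/\mu\le20\,d^{2R}2^{-\ell}$, both by (\ref{mu}).

Now fix a sample in $E_2$ and a corresponding partition $\mathcal P$. Let $F$ be the set of edges between its parts. Let
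$\mathcal A$ be the event that no edge of $F$ is open and that no $u$ with an edge of $F$ in $B(u,R)$ is selected. The balls
$B(u,R)$ with $u\in\Lambda$ are disjoint, so $\Pr(\mathcal A)\ge4^{-|F|}\ge2^{-6d^5\mu}$. If $\mathcal A$ occurs, then every
component of $H$ is contained in a part of $\mathcal P$.

For at most $3\mu/d\le\mu/8$ vertices $u\in T_0$, the ball $B(u,D)$ contains more than $d^6$ edges of $F$. So there is a set
$T_1\subseteq T_0\cap\Lambda_X$ of at least $\mu/8$ split vertices whose balls contain at most $d^6$ such edges. Let $u\in T_1$, and root
the tree $B(u,D)$ at $u$. Each $w\in S(u,R)$ is the root of a subtree of depth $\ell$, and at most $d^6$ of these subtrees contain
an edge of $F$. Since $u$ is split, there are $w,w'\in S(u,R)$ in different parts whose subtrees contain no edge of $F$.

Given $\mathcal A$, the edges of these two subtrees are still open independently with probability $\frac12$. The vertex $w$ is the root of an
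open complete binary tree of depth $\ell$ with probability at least $\frac12$. This follows by induction on the depth, since among $d-1$
independent trials with success probability at least $\frac14$, two or more succeed with probability at least $\frac12$.
The same holds for $w'$, independently. Hence $\Pr(u\in W\mid\mathcal A)\ge\frac14$. It follows that, given $\mathcal A$, at least one
eighth of $T_1$ lies in $W$ with probability at least $\frac17$. Therefore
\[
\Pr(E^*)\ge\tfrac17\cdot2^{-6d^5\mu}\Pr(E_2).
\]
Comparing the two bounds, we get $\Pr(E_2)\le14e^{-\mu}\le14e^{-4\kappa m}$. Since $\kappa m$ is large, Claim 1 follows.

\medskip
{\bf Claim 2.} There is a sample for which neither $E_1$ nor $E_2$ occurs for any region.

A region of cardinality $m$ that contains a given vertex $v$ can be explored from $v$ by asking, in a fixed order, whether the
neighbors of the vertices found so far belong to it. There are at most $2m$ questions and at most $\alpha m$ negative answers. So there are at
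most $(2e/\alpha)^{\alpha m}\le e^{\kappa m}$ such regions. Give a region $Y$ the weight $x_Y=e^{-2\kappa|Y|}$. The regions
containing $v$ have total weight at most $\sum_{m\ge2^{d^7}}e^{-\kappa m}\le\kappa/4$.

The events of a region $X$ depend only on the sampling decisions within distance $2D$ of $X$. So they are independent of the events of all regions $Y$ at distance greater than $4D$ from
$X$. Each other region contains one of at most $2|X|$ vertices, and hence $\prod(1-x_Y)\ge e^{-\kappa|X|}$, where the product is over
these other regions. By Claim 1 the general form of the Local Lemma applies, which proves Claim 2.

\medskip
Fix such a sample. Choose a partition $\mathcal P$ of $V(G)$ that maximizes
\[
|\{u\in T_0:\mathcal P\textrm{ splits }u\}|-d^{-5}e(\mathcal P),
\]
and let $T$ be the set of vertices of $T_0$ that are not split by $\mathcal P$. Statement 1) is clear.

To prove 3), let $X$ be solid and let $B(u,\rho_1)$ be crossed, where $u\in T$. In the tree $B(u,R)$, every vertex other than a leaf has at least $d/6$
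children on its own side. So both $X$ and its complement contain at least $(d/6)^7>d^6$ vertices of $S(u,R)$. Thus the
common refinement of $\mathcal P$ and $\{X,V(G)-X\}$ splits $u$. This refinement increases $e(\mathcal P)$ by at most
$|\partial(X)|$, and 3) follows from the choice of $\mathcal P$.

It suffices to prove 2) when $G[X]$ is connected, since all three terms are additive over the components of $G[X]$. If $|\partial(X)|>\alpha|X|$,
we are done because $\alpha\ge2d\,e^{-d^7}$. So let $X$ be a region, and let $\mathcal P_X$ be the restriction of $\mathcal P$ to $X$.
Remove the vertices of $X$ from their parts and make $X$ a new part. This decreases $e(\mathcal P)$ by at least
$e(\mathcal P_X)-|\partial(X)|$. A vertex $u\in T_0$ can cease to be split only if $B(u,R)$ meets $X$. At most $2\mu$ such vertices are in
$\Lambda_X$, and at most $2d^D\alpha|X|\le\mu/2$ are not. By the choice of $\mathcal P$,
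\[
e(\mathcal P_X)\le\tfrac52d^5\mu+|\partial(X)|\le3d^5\mu .
\]
Since neither $E_1$ nor $E_2$ occurs, $|T\cap X|\ge\mu/2-\mu/4\ge d^{-4\ell}|X|\ge2d\,e^{-d^7}|X|$. \hfill $\square$

\section{Balanced valuations of highly cyclically connected graphs}\label{sec:exact}

This is the only section in which connectivity is used. We need two known results.

\begin{theorem}[\cite{Mader}]\label{split}
Let $v$ be a vertex of a graph in which all degrees are even. Then the edges at $v$ can be split off in pairs, and $v$ deleted, without changing the
local edge-connectivity between any two other vertices.
\end{theorem}

\begin{theorem}[\cite{LTWZ}]\label{ltwz}
Let $K\ge3$ be odd and let $H$ be a $(3K-3)$-edge-connected graph. If $c:V(H)\to\mathbb Z$ and $c(V(H))\equiv0 \pmod K$, then
$H$ has an orientation in which outdegree minus indegree is congruent to $c(u)$ modulo $K$ at every vertex $u$.
\end{theorem}

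\begin{lemma}\label{cyclic}
Let $d\ge3$ and let $G$ be $d$-regular and cyclically $d^9$-edge-connected. Then $G$ has girth at least $d^8$. If $X$ and $V(G)-X$ both have at least
$d^2$ vertices, then $|\partial(X)|\ge(d-2)d^2$.
\end{lemma}
{\bf Proof.} Let $Z$ be the vertex set of a shortest circuit. If $G-Z$ contains a circuit, then $d|Z|\ge|\partial(Z)|\ge d^9$. Otherwise
$G-Z$ is a forest, and $d|Z|\ge|E(G)|-|V(G)|+1\ge d^9$. For the second statement, either both sides contain a circuit, or one side induces a
forest and so has at least $(d-2)d^2$ edges leaving it. \hfill $\square$

\begin{proposition}\label{absorb}
Let $\rho\ge1$ be an integer, let $d$ be odd and large in terms of $\rho$, and let $1\le s\le3d/5$. Let $G$ be $d$-regular and cyclically
$d^9$-edge-connected. If $G$ has a signing $\sigma_0$ with properties 1) and 2) of Proposition \ref{almost}, then $G$ has an
$s$-balanced signing.
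\end{proposition}
{\bf Proof.} Let $\rho_1=2\rho+1$ and take $T$ from Proposition \ref{thin}. By 2) of that proposition, $T\ne\emptyset$. For $u\in T$ the ball
$B(u,\rho_1)$ contains $d$ disjoint balls of radius $\rho$, one in each branch at $u$. So it contains at least $d$ vertices of each sign.

\emph{A fractional correction.} The second statements of Propositions \ref{almost} and \ref{thin} together give
\[
s|\sigma_0(X)|\le\bigl(1-\tfrac1{2d}\bigr)|\partial(X)|+2s|T\cap X|\quad\textrm{for all }X\subseteq V(G).
\]
Give the edges of $G$ capacity $1-\frac1{2d}$ in both directions, and join a new vertex to the vertices of $T$ by edges of capacity $2s$. The inequality above is the cut condition
for a flow with supply $s\sigma_0(v)$ at each $v\in V(G)$. By the max-flow min-cut theorem such a flow exists. Let $2s\beta(u)$ be
its value on the edge from the new vertex to $u$. Then $|\beta(u)|\le1$ and
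\begin{equation}\label{frac}
|s\sigma_0(X)+2s\beta(T\cap X)|\le\bigl(1-\tfrac1{2d}\bigr)|\partial(X)|\quad\textrm{for all }X\subseteq V(G).
\end{equation}
In particular $\beta(T)=-\frac12\sigma_0(V(G))$. This is an integer, because $G$ has even order.

\emph{Rounding.} Let $K=21d^2$, and call the balls $B(u,2)$ with $u\in T$ \emph{hubs}. Contract each hub to a vertex and double all
remaining edges. By Lemma \ref{cyclic}, any two hubs are joined by at least $(d-2)d^2\ge3K$ edge-disjoint paths. Split off all other vertices by
Theorem \ref{split}. We obtain a $3K$-edge-connected graph $H$ on $T$ with maximum degree at most $2d^3$. Its edges correspond to
edge-disjoint trails of the doubled graph. Hence, if $Z\subseteq V(G)$ crosses no hub, then
\begin{equation}\label{Hcut}
|\partial_H(T\cap Z)|\le2|\partial(Z)| .
\end{equation}

Take a rooted spanning tree of $H$. For each vertex, round the sum of $K\beta$ over the vertex and its descendants to a nearest integer. Let
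$c:T\to\mathbb Z$ be the function that has these subtree sums. Then $c(T)=K\beta(T)$, and $c-K\beta$ is the divergence of a function on the tree edges with absolute values at most $\frac12$.
Apply Theorem \ref{ltwz} to $c$, let $\delta(u)$ be outdegree minus indegree, and put $z=(c-\delta)/K$. (If $|T|=1$, simply put $z=\beta$.) Then $z$ is
integer-valued, $z(T)=\beta(T)$, and
\begin{equation}\label{round}
|z(Y)-\beta(Y)|\le\frac2K|\partial_H(Y)|\quad\textrm{for all }Y\subseteq T .
\end{equation}
In particular $|z(u)|\le1+4d^3/K\le d$. So for each $u\in T$ we can change the signs of $|z(u)|$ vertices of $B(u,\rho_1)$ in such a way that the sum of the signs
in this ball changes by $2z(u)$. Let $\sigma$ be the resulting signing. Then $\sigma(V(G))=0$.

\emph{The cut condition.} Choose $X$ with $s\sigma(X)-|\partial(X)|$ maximum. It suffices to show that this maximum is at most 0, because
$\sigma(V(G)-X)=-\sigma(X)$. If a vertex has $j$ neighbors on its own side, then moving it to the other side increases the
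expression by at least $d-2j-s$. Hence $j\ge(d-s)/2\ge d/5$, and $X$ is solid. So the number $n_1$ of vertices $u\in T$ for which
$X$ crosses $B(u,\rho_1)$ is at most $d^{-5}|\partial(X)|$.

Let $Z$ be the union of $X$ and the hubs of these $n_1$ vertices, and let $Y=T\cap Z$. Then $Z$ crosses no hub, and
$|\partial(Z)|\le|\partial(X)|+n_1d^3$. The changes in a ball that is not crossed contribute exactly $2z(u)$ to $\sigma(X)$ if $u\in Y$, and nothing
otherwise. The changes in a crossed ball contribute at most $2z(u)+2d$. With (\ref{Hcut}) and (\ref{round}) we get
\begin{align*}
\sigma(X)&\le\sigma_0(X)+2z(Y)+2dn_1\\
&\le\sigma_0(X)+2\beta(T\cap X)+2n_1+\tfrac8K\bigl(|\partial(X)|+n_1d^3\bigr)+2dn_1 .
\end{align*}
Multiply by $s$. Since $8s/K\le\frac1{4d}$, it follows from (\ref{frac}) that
\[
s\sigma(X)\le\bigl(1-\tfrac1{4d}\bigr)|\partial(X)|+2d^2n_1\le\bigl(1-\tfrac1{4d}+\tfrac2{d^3}\bigr)|\partial(X)|\le|\partial(X)| .
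\]
Thus $\sigma$ is $s$-balanced. \hfill $\square$

\begin{theorem}\label{transfer}
For every integer $q\ge0$ there is a constant $C$ such that the following holds for all large odd $d$. If some signing rule of radius $q$ has value $b$,
then every cyclically $d^9$-edge-connected $d$-regular graph $G$ has a $(b-C)$-balanced signing, and
\[
F_c(G)\le2+\frac{2}{b-C-1}.
\]
\end{theorem}
{\bf Proof.} By Lemma \ref{cyclic}, Proposition \ref{almost} applies to $G$. By (\ref{hb}) we have $1<b-C\le3d/5$. Now use Proposition
\ref{absorb} and Theorem \ref{jaeger}. \hfill $\square$

\section{The largest circular flow number}\label{sec:main}

We use two results on maximum cuts. The first is the main theorem of El Alaoui, Montanari and Sellke, expressed in our notation.

\begin{theorem}[\cite{EMS,Chen}]\label{ems}
For every $\eta>0$ there is a $q$ such that for all large $d$ some signing rule of radius $q$ has value at least $\frac d2+(P_*-\eta)\sqrt d$.
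\end{theorem}

In \cite{EMS} this is proved under the assumption that the minimizer of the zero-temperature Parisi functional is strictly increasing on $[0,1)$.
That assumption is established in the recent preprint \cite{Chen}; see also \cite{OpenAI}. We use it nowhere else. Without it, Theorem \ref{ems}
holds with $\frac2\pi$ in place of $P_*$, by a construction of Lyons \cite{Lyons} (see \cite[Section 2.2]{EMS}). So does the upper bound in Theorem
\ref{main}.

\begin{theorem}[\cite{DMS}]\label{dms}
For every $\eta>0$ and all large $d$, the maximum cut of a random $d$-regular graph of order $n$ asymptotically almost surely has at most
$\frac n2\bigl(\frac d2+(P_*+\eta)\sqrt d\bigr)$ edges.
\end{theorem}

{\bf Proof of Theorem \ref{main}.} Let $\eta>0$ and let $d$ be large and odd. By Theorems \ref{transfer} and \ref{ems},
\[
\Psi_1(d,k)\le\Psi(d,k)\le2+\frac{2}{\frac d2+(P_*-2\eta)\sqrt d}.
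\]

For the lower bound, fix $d$ and $k$, and consider a random $d$-regular graph $G$ of large even order $n$. Asymptotically almost surely $G$ is class 1
\cite{Wormald}, satisfies $|\partial(X)|\ge|X|$ for all $X$ with $|X|\le n/2$ \cite{Bollobas}, and satisfies the bound of Theorem \ref{dms}. Its girth is at least
$k$ with a probability that is bounded away from 0 \cite{Wormald}. So some graph $G$ has all four properties, and it is cyclically $k$-edge-connected.

Let $r=F_c(G)$. Then $r>2$, since $d$ is odd. Let $w$ be a balanced valuation as in Theorem \ref{jaeger}, and let $X=\{v:w(v)>0\}$. Since $w(V(G))=0$,
\[
\frac n2\cdot\frac r{r-2}\le\frac12\sum_v|w(v)|=w(X)\le|\partial(X)|\le\frac n2\Bigl(\frac d2+(P_*+\eta)\sqrt d\Bigr).
\]
Hence $\Psi_1(d,k)\ge r\ge2+2/(\frac d2+(P_*+\eta)\sqrt d)$. Finally, for every constant $\gamma$ and $d=2t+1$ we have
\[
\frac{2}{\frac d2+\gamma\sqrt d}=\frac2t-2\sqrt2\,\gamma\,t^{-3/2}+O(t^{-2}).
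\]
Since $\eta$ was arbitrary, the theorem follows. \hfill $\square$

\begin{corollary}\label{cor}
There is a $t_0$ such that for all $t\ge t_0$, every cyclically $(2t+1)^9$-edge-connected $(2t+1)$-regular graph $G$ has $F_c(G)<2+\frac2t$.
\end{corollary}

The constant $\frac2\pi$ suffices for this corollary. Thus, for large $t$, every counterexample to Steffen's conjectures, and every $(2t+1)$-regular counterexample to Jaeger's conjecture, has cyclic
edge-connectivity bounded by a polynomial in $t$. The next statement shows that large girth cannot replace the connectivity assumption.

\begin{proposition}
For all $t\ge1$ and $g\ge3$ there is a $(2t+1)$-regular class 1 graph $G$ of girth at least $g$ with $F_c(G)\ge2+\frac2t$.
\end{proposition}
{\bf Proof.} Let $H$ be a $(2t+1)$-regular bipartite graph of girth at least $g$, and let $v\in V(H)$. Replace each vertex of $K_{2t+2}$ by a copy of
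$H-v$, and attach its $2t+1$ edges to the $2t+1$ neighbors of $v$. The resulting graph $G$ has girth at least $g$. It is class 1, because $H$ and $K_{2t+2}$ are class 1 and the colors can be permuted
in each copy. Identifying the vertices of each copy turns a nowhere-zero $r$-flow on $G$ into one on $K_{2t+2}$, and
$F_c(K_{2t+2})=2+\frac2t$ \cite{Steffen2001}. \hfill $\square$

\medskip
Our arguments need large degree, and we have not computed $t_0$. They do not settle Tutte's 3-flow conjecture or the conjecture of Jaeger and Swart. For random regular graphs, the
bound of Corollary \ref{cor} holds for every $t\ge2$ \cite{Jafari2}. We expect the same under high cyclic connectivity.

\begin{conjecture}\label{conj}
For every integer $t\ge2$ there is a $k$ such that $\Psi(2t+1,k)<2+\frac2t$.
\end{conjecture}

For $t=1$ the inequality cannot be strict, since a non-bipartite cubic graph has flow number at least 4 \cite{Steffen2001}. The statement that
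$\Psi(3,k)=4$ for some $k$ says that bridgeless cubic class 2 graphs have bounded cyclic connectivity. The conjecture of Jaeger and Swart asserts this with $k=7$.
Theorem \ref{main} suggests the following question for fixed degree.

\begin{problem}
Let $d\ge5$ be odd. Does the circular flow number of a random $d$-regular graph converge in probability to $\lim_{k\to\infty}\Psi(d,k)$?
\end{problem}

\end{document}
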